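# Contractible, hyperbolic complexes with linear fillings and no invariant CAT(0) metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Webb showed that many arc complexes, and the disc and free splitting complexes of rank at least 5, satisfy no combinatorial isoperimetric inequality. Hence they carry no CAT(0) metric invariant under a finite-index subgroup of the natural group. We extend this conclusion to rank 4 and to all but six arc complexes, including the once-punctured surfaces of every genus at least 2. We also prove that Webb's isoperimetric theorem is sharp: every arc, disc or free splitting complex outside his list satisfies a linear combinatorial isoperimetric inequality. Finally, in large genus we rule out invariant CAT(0) metrics with Euclidean or hyperbolic simplices on the arc-and-curve complex, which partly answers a question of Masur and Minsky.

## 1. Introduction

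Actions on CAT(0) spaces are a useful source of algebraic information about mapping class groups, see for example [Bri]. One would therefore like to know which of the standard contractible complexes carry invariant CAT(0) metrics. We consider three families:

- the arc complex $\mathcal A(S_{g,p})$, where $p\ge1$ and $2g+p\ge3$, with the action of the mapping class group;
- the disc complex $\mathcal D_n$ of a handlebody of genus $n\ge2$, with the action of the handlebody group;
- the free splitting complex $\mathcal{FS}_n$, where $n\ge2$, with the action of $\mathrm{Out}(F_n)$.

We call a metric *virtually invariant* if a finite-index subgroup of the relevant group preserves it. Such a metric has finitely many shapes, that is, finitely many isometry types of simplex. Our starting point is the following result.

**Theorem** (Webb [Web, Theorem 1.2]). *The complexes*

$$\mathcal A(S_{g,p})\ \ (p\ge2,\ 2g+p\ge6),\qquad \mathcal D_n\ \ (n\ge5),\qquad \mathcal{FS}_n\ \ (n\ge5)\tag{W}$$

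*contain loops of length 4 whose fillings need arbitrarily many triangles. They admit no CAT(0) metric with finitely many shapes.*

Gupta [Gup] later found similar loops in the free factor complex. The list (W) leaves out the low ranks and the infinite family of once-punctured surfaces, and we know of no later work on these cases. We show the following.

**Theorem 1.1.** *None of the following complexes admits a virtually invariant CAT(0) metric.*

1. *The arc complex $\mathcal A(S_{g,p})$, where $g\ge2$ or $2g+p\ge6$.*
2. *The free splitting complex $\mathcal{FS}_n$, where $n\ge4$.*
3. *The disc complex $\mathcal D_n$, where $n\ge4$.*

No assumption is made on the geometry of the simplices. The new cases are $\mathcal{FS}_4$, $\mathcal D_4$, and $\mathcal A(S_{g,1})$ for all $g\ge2$. They require a different obstruction, because Webb's list cannot be enlarged.

**Theorem 1.2.** *Let $K$ be an arc, disc or free splitting complex. The following are equivalent.*

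1. *$K$ satisfies a linear combinatorial isoperimetric inequality.*
2. *$K$ satisfies some combinatorial isoperimetric inequality.*
3. *$K$ is not in the list (W).*
4. *Every loop of length 4 in $K$ can be capped off with four triangles.*

Webb asked for a cocompact $\mathrm{Out}(F_n)$-analogue of the curve complex with a linear combinatorial isoperimetric inequality. Theorem 1.2 shows that $\mathcal{FS}_n$ is one exactly when $n\le4$.

The main step holds in every rank, and says that loops of length 4 account for the whole failure of the inequality. Write $K^\square$ for the complex obtained from $K^{(1)}$ by attaching a 2-cell along each cycle of length 3 or 4.

**Theorem 1.3.** *For every arc, disc or free splitting complex $K$, the complex $K^\square$ satisfies a linear combinatorial isoperimetric inequality.*

Masur and Minsky [MM, p. 104] asked whether the arc-and-curve complex $\mathcal{AC}(S)$ has a CAT($\kappa$) metric for some $\kappa\le0$. Webb stressed the virtually invariant version of this question, and proved that $\mathcal{AC}(S)$ satisfies a linear combinatorial isoperimetric inequality. We treat the polyhedral case.

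**Theorem 1.4.** *If $g\ge1604$ and $p\ge1$ then $\mathcal{AC}(S_{g,p})$ admits no virtually invariant CAT(0) metric that makes it an $M_\kappa$-simplicial complex with $\kappa\le0$.*

Here the simplices themselves, without subdivision, are Euclidean or hyperbolic. We have not optimised the genus.

Theorem 1.2 is a complete classification, but our CAT(0) results are not. The 2-dimensional complexes omitted from Theorem 1.1 are CAT(0) with equilateral triangles, as their links are trees. We do not decide $\mathcal D_3$, $\mathcal{FS}_3$, or the arc complexes of $S_{0,4}$, $S_{0,5}$, $S_{1,2}$ and $S_{1,3}$. Also, our proofs use invariance, so in the new cases they do not exclude non-invariant metrics with finitely many shapes.

## 2. Commuting groups of isometries

### 2.1. Background

All our complexes are flag and have finitely many orbits of simplices. For vertices we write $x\perp y$ if $x$ and $y$ are adjacent or equal. For a set $X$ of vertices, $X^\perp$ is the set of $y$ with $x\perp y$ for all $x\in X$.

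A *loop* of length $\ell$ is a cyclic sequence $(x_0,\dots,x_{\ell-1})$ with $x_i\perp x_{i+1}$. Its *area* is the least number of 2-cells in a van Kampen diagram for it. A *combinatorial isoperimetric inequality* bounds area by a function of length. One may equivalently use simplicial maps of triangulated discs [Web, §2.1].

A *metric on $K$* is a metric inducing the usual metric topology, namely that of the $\ell^1$ distance between barycentric coordinates.

We use one standard fact about free splittings.

**(F)** Let $V<F_n$ be a free factor of rank $n-1$. The vertices of $\mathcal{FS}_n$ in which $V$ is elliptic are the unique HNN splitting with vertex group $V$, and the splittings $V*\langle t\rangle$. Each of the latter is adjacent to the former.

### 2.2. An inequality for invariant metrics

**Lemma 2.1.** *A virtually invariant metric $d$ on $K$ is complete.*

*Proof.* The identity $(K,d)\to(K,\ell^1)$ is continuous, so it is uniformly continuous at the points of any compact set. Both metrics are invariant under a cocompact group, so the identity is uniformly continuous. Hence a $d$-Cauchy sequence is $\ell^1$-Cauchy. It converges because a finite-dimensional complex is $\ell^1$-complete. ∎

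The next lemma is a standard use of projection to a fixed set, compare [BH, II.6.2] and [Bri].

**Lemma 2.2.** *Let $d$ be a virtually invariant CAT(0) metric on $K$. Let $G_1,G_2$ be commuting subgroups of the acting group, where $G_2$ fixes a vertex $a$ and $G_1$ fixes a vertex $b$. Let $\sigma$ be the set of vertices that have finite orbits under both $G_1$ and $G_2$. Then there is a point $q$, in a simplex with vertices in $\sigma$, such that*

$$d(a,b)^2\ge d(a,q)^2+d(q,b)^2.\tag{1}$$

*If $d$ is CAT($-1$) then moreover*

$$d(a,b)\ge d(a,q)+d(q,b)-\log4.\tag{2}$$

*Proof.* Passing to finite-index subgroups does not change $\sigma$, so assume that $G_1$ and $G_2$ preserve $d$. The set $\mathrm{Fix}(G_1)$ is closed, convex and $G_2$-invariant, and contains $b$. By Lemma 2.1 it has a unique point $q$ nearest to $a$. Uniqueness implies that $G_2$ fixes $q$. So both groups preserve the smallest simplex containing $q$, and its vertices lie in $\sigma$.

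If $q\ne a,b$ then the angle at $q$ between $a$ and $b$ is at least $\pi/2$ [BH, II.2.4]. This gives (1). In the CAT($-1$) case it gives $\cosh d(a,b)\ge\cosh d(a,q)\cosh d(q,b)$, and (2) follows. ∎

## 3. Complexes with no virtually invariant CAT(0) metric

In this section we prove Theorems 1.1 and 1.4. Suppose throughout that $d$ is a metric of the kind to be excluded. For the new cases of Theorem 1.1 we arrange that $\sigma$ is a single vertex $c$, and that the edge $ac$ has the same topological type as $ab$. Then (1) says that every edge of this type is longer than another one.

### 3.1. All but six arc complexes

*Proof of Theorem 1.1(1).* The cases with $p\ge2$ are in (W), so let $p=1$ and $g\ge2$. Call two disjoint arcs a *good pair* if their union does not separate $S$ and their ends do not alternate around the puncture. Good pairs exist because $g\ge2$. There are finitely many shapes, so we may choose a good pair $(a,b)$ minimising $d(a,b)$.

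Cut $S$ along $a\cup b$. The result is connected and has three boundary components: a monogon with side $a$, a monogon with side $b$, and a bigon with sides $a,b$. Push the side $a$ of the bigon inwards, keeping its ends fixed, and drag it across the monogon $b$. This gives an arc $c$ joining the two corners of the bigon.

The complement of $a\cup b\cup c$ has two components. One is an annulus between the bigon $ac$ and the monogon $b$. The other is bounded by the bigon $cb$ and the monogon $a$. They meet along $b$, so $a\cup c$ does not separate $S$. Around the puncture, the ends of $c$ separate those of $a$ from those of $b$. In particular $(a,c)$ is a good pair.

Let $\gamma_a$ and $\gamma_b$ bound a once-punctured annular neighbourhood of $c$, with $\gamma_a$ on the side where $a$ approaches the puncture. Then $a$ misses $\gamma_b$, and $b$ misses $\gamma_a$. Let $G_1$ and $G_2$ be generated by the Dehn twists about $\gamma_a$ and $\gamma_b$ respectively. An arc with finite orbits under both groups misses both curves, so it is $c$. Lemma 2.2 gives $d(a,b)>d(a,c)$, a contradiction. ∎

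### 3.2. Free splitting complexes of rank at least four

*Proof of Theorem 1.1(2).* Fix a basis $x_1,\dots,x_n$. Let $s_i$ be the HNN splitting with vertex group $V_i=\langle x_j:j\ne i\rangle$. Put $U_1=\langle x_1,x_4,\dots,x_n\rangle$ and $U_2=\langle x_2,x_4,\dots,x_n\rangle$. Consider the groups

$$G_1=\{x_3\mapsto ux_3: u\in U_1\},\qquad G_2=\{x_3\mapsto x_3u:u\in U_2\},$$

where the other generators are fixed. They commute, $G_1$ fixes $s_2$, and $G_2$ fixes $s_1$.

Let $T$ be a one-edge splitting with finite orbits under both. We claim that $T=s_3$. Suppose that $u\in U_1$ is hyperbolic in $T$. The element $x_3$ cannot take one end of the axis of $u$ to the other, since edge stabilisers are trivial and $u$ is not conjugate to $u^{-1}$. So the translation length of $u^kx_3$ tends to infinity, contrary to finiteness of the $G_1$-orbit. Hence $U_1$ fixes a vertex of $T$, and similarly so does $U_2$.

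Both groups contain $x_4$, which fixes only one vertex. Therefore $V_3=\langle U_1,U_2\rangle$ is elliptic. If $T=V_3*\langle t\rangle$, then the stabiliser of $T$ preserves $\pm[t]\in H_1(F_n)$. But $[t]$ has $x_3$-coefficient $\pm1$, so it has infinite orbit under $x_3\mapsto x_4x_3$. The claim follows from (F).

Lemma 2.2 now gives $d(s_1,s_2)>d(s_1,s_3)$. Exchanging $x_2$ and $x_3$ gives the opposite inequality. ∎

### 3.3. Disc complexes of genus at least four

*Proof of Theorem 1.1(3).* Let $P$ be a disc with $n-1$ untwisted bands. Form a handlebody of genus $n$ by attaching a 1-handle to $P\times[0,1]$, with one foot in $P\times\{0\}$ and the other directly above it in $P\times\{1\}$. Let $a,b$ be the vertical discs over the cocores of two bands, and let $c$ be the cocore of the handle. In a suitable basis, $a,b,c$ determine the splittings $s_1,s_2,s_3$ above.

Let $G_1$ be generated by the twist about $c$ and the slides of the lower foot around loops in $P\times\{0\}$ that miss $b$. Let $G_2$ be generated by that twist and the slides of the upper foot around loops in $P\times\{1\}$ that miss $a$. These groups commute, because on the boundary surface they can be given disjoint supports. They fix $b$ and $a$ respectively, and they induce the two groups of Section 3.2.

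A disc with finite orbits under both groups therefore determines the splitting $s_3$. It also misses $c$, because of the twist. Disjoint non-isotopic discs determine different splittings, so this disc is $c$. Hence $d(a,b)>d(a,c)$.

The union $a\cup b\cup c$ is nonseparating, so some element of the handlebody group fixes $a$ and exchanges $b$ with $c$. Conjugating $G_1,G_2$ by it and applying Lemma 2.2 again gives $d(a,c)>d(a,b)$. ∎

### 3.4. Arc-and-curve complexes of large genus

*Proof of Theorem 1.4.* Rescale so that $\kappa\in\{0,-1\}$. By the link condition the metric is CAT($\kappa$) [BH, II.5.4]. Segments in simplices are local geodesics, so simplices embed isometrically.

Suppose that a multicurve $\sigma$ cuts $S$ into two pieces, and that $a,b$ are curves outside $\sigma$, one in each piece. Apply Lemma 2.2 to the groups supported on the pieces. Any arc or curve outside $\sigma$ crosses a curve of $\sigma$ or a curve in one of the pieces, so it has infinite orbit under one of these groups. Thus (1), and (2) if $\kappa=-1$, hold for a point $q$ of the simplex $\sigma$.

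We first find a very short edge. We then show that the directions at one of its ends violate spherical geometry.

*Step 1: a short edge.* Choose disjoint curves $a,b$ with nonseparating union so that $m=d(a,b)$ is minimal. Choose nested separating curves $c_0,\dots,c_{400}$ that cut $S$ into the following pieces, in order: one of genus 2 containing $a$, then 400 of genus 4, and finally one of genus at least 2 containing $b$ and all the punctures. Put $D=d(c_0,c_{400})$. Repeated use of (1) gives

$$\sum_{j=1}^{400} d(c_{j-1},c_j)^2\le D^2\le m^2.$$

If $\kappa=-1$ we also claim that $D<4.2$. Take nonseparating curves $a_1,a_2$ in disjoint one-holed tori in the first piece, and $b_1,b_2$ likewise in the last piece. Apply (2) at $c_0$ and at $c_{400}$, and use the triangle inequality. This gives

$$d(a_1,b_1)+d(a_2,b_2)\ge d(a_1,a_2)+d(b_1,b_2)+2D-4\log4.$$

Some curve separates $a_1\cup b_1$ from $a_2\cup b_2$. Applying (2) there gives

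$$d(a_1,a_2)+d(b_1,b_2)\ge d(a_1,b_1)+d(a_2,b_2)-2\log4.$$

Hence $D\le3\log4<4.2$.

Choose $j$ with $d(c_{j-1},c_j)\le D/20$, and put $o=c_{j-1}$. Cut the piece between $c_{j-1}$ and $c_j$ into two surfaces, each of genus 2 with two boundary components. Nonseparating curves in different halves are at least $m$ apart. So in one half, say $W$, every nonseparating curve is at least $m/2$ from $o$.

*Step 2: angles at $o$.* For disjoint nonseparating curves $x,y\subset W$, let $\theta(x,y)$ be the angle at $o$ of the triangle $oxy$. A *cut* is a set of disjoint nonseparating curves that divides $W$ into two pieces, each containing one component of $\partial W$. By (1), the simplex of a cut $\sigma$ comes within $D/20$ of $o$.

View the simplex spanned by $o$ and $\sigma$ with $o$ at the origin, using the Klein model if $\kappa=-1$. Some convex combination of the unit vectors pointing to the vertices of $\sigma$ then has norm at most

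$$\frac{D/20}{m/2}\le0.1\quad(\kappa=0),\qquad \frac{D/20}{\tanh(m/2)}\le\frac{4.2}{20\tanh2.1}<0.22\quad(\kappa=-1).$$

Put $\beta=\arcsin0.22$, so that $\beta<\pi/14$. A closed curve of length $L<2\pi$ on a unit sphere lies in a cap of radius $L/4$, so convex combinations of its points have norm at least $\cos(L/4)$. Therefore cuts $\{v,w\}$ and $\{v,x,y\}$ satisfy

$$\theta(v,w)\ge\pi-2\beta,\qquad \theta(v,x)+\theta(x,y)+\theta(y,v)\ge2\pi-4\beta.\tag{3}$$

Let $w,x,y$ bound a pair of pants with connected complement in $W$. This complement is a five-holed sphere. In it, choose $v$ enclosing $w$ and one component of $\partial W$. Then $\{v,w\}$ and $\{v,x,y\}$ are cuts. Every spherical triangle has perimeter at most $2\pi$, so the first inequality of (3) gives

$$\theta(v,x)\le\pi+2\beta-\theta(w,x),\qquad\theta(v,y)\le\pi+2\beta-\theta(w,y).$$

The second inequality now gives $\theta(w,x)+\theta(w,y)\le\theta(x,y)+8\beta$. Adding the same inequality with $w$ and $x$ exchanged, we obtain $\theta(w,x)\le8\beta$.

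Any two disjoint curves with nonseparating union in $W$ occur as $w,x$ for some such pair of pants. This applies to each pair in the cut $\{v,x,y\}$. So (3) gives $24\beta\ge2\pi-4\beta$, contradicting $\beta<\pi/14$. ∎

## 4. Reducing loops to squares

In this section we prove Theorem 1.3. A *move* on a loop replaces one vertex $x_i$ by any vertex of $\{x_{i-1},x_{i+1}\}^\perp$. A loop has a *shortcut* if $x_{i-1}\perp x_{i+1}$ for some $i$.

**Proposition 4.1.** *Let $K$ be $\mathcal D_n$ or $\mathcal{FS}_n$. Every loop of length $\ell\ge5$ can be turned into a loop with a shortcut by a number of moves bounded in terms of $n$ and $\ell$.*

*Proof of Theorem 1.3, given Proposition 4.1.* A move changes the area in $K^\square$ by at most one, and so does deleting a vertex at a shortcut. By induction, area in $\mathcal D_n^\square$ and $\mathcal{FS}_n^\square$ is bounded in terms of length. The 1-skeleta are hyperbolic [MS, HM], so every loop decomposes into linearly many loops of bounded length [BH, III.H.2.7]. This settles these two families.

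For arcs we use the retraction of [Web, §3.2]. Regard $S$ as a compact surface with $p$ boundary components, so that $S\times[0,1]$ is a handlebody. Send an arc $a$ to the disc $a\times[0,1]$. Send a disc to any arc in which its boundary, in minimal position, meets $S\times\{0\}$. Such an arc exists because $S\times\{0\}$ and its complement in the boundary are incompressible. Both maps preserve $\perp$, and their composite is the identity on arcs. So the linear inequality passes to $\mathcal A(S)^\square$. ∎

We prove Proposition 4.1 by surgering the loop towards $x_0$. The number of surgeries is unbounded, and the work lies in grouping them into boundedly many moves.

### 4.1. Surgery on discs

Let $H$ be the handlebody. Fix a hyperbolic metric on $\partial H$ and represent discs by their geodesic boundaries, the *meridians*. Fix a meridian $\Sigma$. We recall the classical surgery along waves, see [Mas].

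A *wave* for a meridian $x$ is a subarc $w\subset\Sigma$ that meets $x$ exactly in its endpoints and is homotopic in $H$, relative to them, into $x$. Joining $w$ to either arc of $x\setminus\partial w$ gives a meridian, called a *child* of $x$. A child is adjacent to $x$ and has smaller intersection number with $\Sigma$. A *surgery sequence* is a sequence of meridians, each a child of the preceding one. Its terms are distinct.

In the boundary of the universal cover of $H$, meridians lift to separating closed curves. Suppose that a lifted subarc of $\Sigma$ meets some lift of $x$ twice. A shortest subarc with this property meets no other lift of $x$, so it projects to a wave. This has two consequences.

- If $x$ crosses $\Sigma$ then $x$ has a wave.
- If $w$ is a wave for $y$, and $x$ is disjoint from $y$ and meets $w$, then the interior of $w$ contains a wave for $x$.

We also use the following observation about bigons.

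**(B)** Suppose that a multicurve $\mu$ cuts a simple closed curve into arcs, all essential in $\partial H\setminus\mu$ except perhaps one. If that arc is inessential, push it across its bigon. It merges with its neighbours, and the remaining arcs are unchanged. Repeating this puts the curve in minimal position with $\mu$, with all but at most one of its arcs among the original essential ones. If the last push makes the curve disjoint from $\mu$, then the curve is isotopic to the union of one original essential arc and an arc of $\mu$.

A family of disjoint essential arcs in $\partial H\setminus\mu$ has at most $6n-6$ isotopy classes, where endpoints may slide along $\mu$.

**Lemma 4.2.** *For each geodesic multicurve $\mu$ there is a set $Q(\mu)$ of at most $12n-12$ curves with the following property. Suppose that a meridian $y$ is disjoint from $\mu$, that a wave $w$ for $y$ meets $\mu$, and that a resulting child $y'$ does not cross $\mu$. Then $y'\in Q(\mu)$.*

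*Proof.* Represent $y'$ by $w$ and an arc of $y$. When this curve is cut along $\mu$, all its arcs but one are arcs of $\Sigma\setminus\mu$, which are essential. By (B), $y'$ is isotopic to an arc of $\Sigma\setminus\mu$ closed up along $\mu$. Each class of arcs gives at most two curves. ∎

Now let $y_0,\dots,y_N$ be a surgery sequence with waves $w_0,\dots,w_{N-1}$. Let $z\perp y_0$ be a meridian disjoint from all these waves, so that $z\perp y_t$ for all $t$.

A meridian $x\perp y_0$ can *follow* the sequence. At step $t$, for as long as the current follower meets $w_t$, replace it by a child along a wave inside $w_t$. All these meridians lie in $y_t^\perp$, and the last also lies in $y_{t+1}^\perp$. We stop the whole process as soon as the follower lies in $z^\perp$. Call a step *active* if the follower changes during it.

**Lemma 4.3.** *The children of the follower can be chosen so that at most $72n^2$ steps are active.*

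*Proof.* Until the process stops, $z$ cuts the follower into arcs. We keep one of them marked, at first arbitrarily. Let $R$ be the set of isotopy classes in $\partial H\setminus z$ of the unmarked arcs.

Each wave $w$ of the follower misses $z$. If both endpoints of $w$ lie on the marked arc, then one child misses $z$. We choose it and stop. Otherwise choose a child that does not contain the whole marked arc. It consists of unmarked arcs and one new arc containing $w$. By (B), either it lies in $z^\perp$, or it can be marked so that its unmarked arcs have classes in $R$. Thus $R$ never grows.

Consider an active step $t$ at which we do not stop. The first wave of the follower in this step has an endpoint on an unmarked arc. Label the step by the class $\alpha$ of that arc. There are at most $6n-6$ labels.

Fix a label $\alpha$. In $\partial H$ cut along $z$, a neighbourhood of $\alpha$ and of the boundary components it meets is a pair of pants. Let $P$ be its realisation with geodesic boundary. By convexity of the lifts of $P$, every geodesic arc in the class $\alpha$ has its interior in the interior of $P$. So $w_t$ meets the interior of $P$ at every step $t$ labelled $\alpha$.

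Suppose that $t$ is not the last such step. Then $\alpha\in R$ at the start of steps $t$ and $t+1$. Hence $y_t$ and $y_{t+1}$ both miss $z$ and an arc of class $\alpha$, so they miss the interior of $P$. Either $y_t$ is a component of $\partial P$, or Lemma 4.2 gives $y_{t+1}\in Q(\partial P)$. Since the $y_t$ are distinct, at most $1+3+(12n-12)$ steps have label $\alpha$.

The number of active steps is therefore at most $(6n-6)(12n-8)+1\le72n^2$. ∎

*Proof of Proposition 4.1 for $\mathcal D_n$.* Put $\Sigma=x_0$. We prove the following by downward induction on $i$, where $2\le i\le\ell-1$.

*There is $B_i=B_i(n,\ell)$ with this property. Given a loop starting at $\Sigma$, and a surgery sequence $x_i=y_0,\dots,y_N$ whose waves miss $x_{i-1}$, at most $B_i$ moves produce a loop that has a shortcut or has $i$th vertex $y_N$. These moves fix $x_0,\dots,x_{i-1}$.*

For $i=\ell-1$ there are no waves, because $x_{\ell-1}\perp\Sigma$. For smaller $i$, apply Lemma 4.3 with $z=x_{i-1}$ and follower $x_{i+1}$. At each active step $t$, use one move to make $y_t$ the $i$th vertex. The surgeries of the follower during this step have waves missing $y_t$. By induction, at most $B_{i+1}$ moves carry them out or produce a shortcut.

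If the follower reaches $z^\perp$ then we have a shortcut. Otherwise one final move makes $y_N$ the $i$th vertex. So we may take $B_i=72n^2(B_{i+1}+1)+1$.

If the original loop has no shortcut then $x_1$ is disjoint from $\Sigma$, and hence from every wave. Apply the case $i=2$ to a surgery sequence from $x_2$ to a meridian in $\Sigma^\perp$. ∎

### 4.2. Surgery on free splittings

We describe Hatcher's sphere surgery [Hat] in terms of the boundary of $F=F_n$. An edge of a free splitting divides $\partial F$ into two nonempty clopen sets, its *half-spaces*. Sets $A,E$ *cross* if $A$ and $A^c$ each meet both $E$ and $E^c$.

We use the standard correspondence between trees and nested families, see [Dun] and [HM, §1]. A proper nonempty clopen set is a half-space of a vertex of $\mathcal{FS}_n$ exactly when it crosses none of its translates. Vertices span a simplex exactly when no two of their half-spaces cross. The tree of a simplex, taken without vertices of valence two, has one edge for each complementary pair of half-spaces, and at most $3n-3$ orbits of edges. If $A,E$ are half-spaces of vertices $x,e$, then the number $i(x,e)$ of $h\in F$ such that $A$ crosses $hE$ is finite.

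**Lemma 4.4.** *Let $A,E$ be crossing half-spaces of vertices $x,e$. Suppose that no half-space of $x$ properly contained in $A$ crosses $E$. Put $A_1=A\cap E$ and $A_2=A\cap E^c$.*

1. *The sets $A_1,A_2$ are half-spaces of vertices $x',x''$, called the children of $x$, and $x,x',x''$ span a simplex.*
2. *If $y\perp x$ and no half-space of $y$ properly contained in $A$ crosses $E$, then $y\perp x',x''$.*
3. *If $y\perp e$ then $i(x',y),i(x'',y)\le i(x,y)$, with strict inequalities when $y=e$.*

*Proof.* A set $B\subset A$ that does not cross $E$ lies in $A_1$ or in $A_2$, because $B^c$ meets both $E$ and $E^c$. So the half-spaces of $y$ in (2), and those of $x$, cross neither $A_1$ nor $A_2$.

For (1) it remains to compare $A_j$ with $hA_k$, where $h\ne1$. If $A$ and $hA$ are disjoint there is nothing to prove. If one contains the other, use the preceding observation. Otherwise $hA^c\subset A$. By the observation we may assume that $hA^c\subset A_1$, and that $A^c\subset hA_k$ for some $k$.

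Now $E$ contains $hA^c$, so it meets both $hE$ and $hE^c$. Therefore $E^c$ lies in one of these two sets. As $E^c$ meets $A^c$, this is the one containing $hA_k$. Also $E^c\subset hA$. Hence $A_1^c=A^c\cup E^c\subset hA_k$, which rules out all four crossings.

For (3), let $C$ cross $A_1$ but not $E$. Both $C$ and $C^c$ meet $E$, so after taking complements we may assume $C\subset E$. Then $C$ meets $E\setminus A_1\subset A^c$, and $C^c\supset E^c$ meets $A^c$ too. So $C$ crosses $A$. The same argument applies to $A_2$. Finally, $E$ crosses $A$ but neither $A_j$. ∎

The sets $A^c,A_1,A_2$ partition $\partial F$. So in the tree of any simplex containing $x,x',x''$, their three edges meet at a vertex of valence three, which has trivial stabiliser.

Let $X,Y$ be disjoint nonempty simplices whose union is a simplex. In the tree of $X\cup Y$, colour the edges from $X$ red and those from $Y$ blue. A vertex is *mixed* if it meets both colours. Let $\mathcal B(X,Y)$ be the bipartite tree whose vertices are the components of the red and blue subgraphs, and whose edges are the mixed vertices. Our use of this tree follows the idea of Handel and Mosher's blue–red decompositions [HM], and of Hilion and Horbez's study of common descendants [HH].

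**Lemma 4.5.** *If there is an equivariant, colour-preserving isomorphism $\mathcal B(X,Y)\cong\mathcal B(X',Y')$, then $Y'\subset X^\perp$.*

*Proof.* Glue the red components for $(X,Y)$ to the blue components for $(X',Y')$ along their mixed vertices, as the isomorphism prescribes. The result is an $F$-tree with trivial edge stabilisers. Collapsing its blue edges gives the tree of $X$, and collapsing its red edges gives the tree of $Y'$. ∎

*Proof of Proposition 4.1 for $\mathcal{FS}_n$.* Fix a half-space $E$ of $x_0$, and start with $X_i=\{x_i\}$. At each step consider the half-spaces, of all vertices of all the $X_i$, that cross $E$. Choose one that is minimal under inclusion, belonging say to $x\in X_i$. Replace $x$ in $X_i$ by both its children.

By Lemma 4.4 each $X_i\cup X_{i+1}$ remains a simplex, and the process is finite. Stop as soon as two consecutive $X_i$ share a vertex, or nothing crosses $E$. In either case we can choose one vertex from each $X_i$ so as to obtain a loop with a shortcut.

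Consider a step other than the last, which changes $X=X_i$ to $X'$. Let $Y=X_{i\pm1}$, and let $T^+$ be the tree of $(X\cup X')\cup Y$, with $X\cup X'$ red. The trees of $X\cup Y$ and $X'\cup Y$ are obtained from $T^+$ by collapsing red edges. Let $v$ be the trivalent vertex given by $x$ and its children. In both collapses, every collapsed edge meets an uncollapsed red edge at a translate of $v$. So both collapses induce simplicial maps of the trees $\mathcal B$ that are surjective on edges.

For $X'\cup Y$ we collapse only the edges of $x$. Each has a translate of $v$ as an endpoint, and $v$ is purely red and meets exactly one such edge. Hence no two mixed vertices are identified, and the induced map is an isomorphism. We obtain an equivariant surjection

$$\mathcal B(X',Y)\to\mathcal B(X,Y).$$

Define the *weight* of $(X,Y)$ to be the sum of $n+1-\operatorname{rank}\operatorname{Stab}(u)$ over orbits of mixed vertices $u$. It lies between $1$ and $(3n-2)(n+1)$. Vertex stabilisers are free factors, and a proper inclusion of free factors increases rank. So the step does not decrease the weight. If the weight is unchanged then the surjection is bijective on edges, and hence is an isomorphism of trees.

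Thus at most $\ell(3n-2)(n+1)$ steps change the weight of some pair $(X_i,X_{i+1})$. Remove these steps and the last step, and consider one of the remaining intervals of time. Lemma 4.5 gives $X_{i+1}(t)\subset X_i(s)^\perp$ for all times $s,t$ in this interval. So a loop chosen from the simplices at its start can be changed to one chosen at its end by $\ell$ moves. The same holds for each removed step, since that step changes only one $X_i$. ∎

## 5. Complexes in which every square is coned off

In this section we prove the following proposition and deduce Theorem 1.2.

**Proposition 5.1.** *Let $K$ be an arc, disc or free splitting complex that is not in (W). For every loop $(a,b,a',b')$, the set $\{a,b,a',b'\}^\perp$ is nonempty.*

*Proof of Theorem 1.2, given Proposition 5.1.* Clearly (1) implies (2). Webb's theorem shows that (2) implies (3), and Proposition 5.1 shows that (3) implies (4). Given (4), fill a loop in $K^\square$ using Theorem 1.3, and replace each square by four triangles. This gives (1). ∎

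The proposition is clear if $a\perp a'$ or $b\perp b'$, so we assume that both pairs cross. In each family we show that, unless there is a cone point, each pair accounts for at least 2 in $-\chi$.

### 5.1. Arc complexes

*Proof of Proposition 5.1 for $\mathcal A(S)$.* Regard $S$ as compact and put the arcs in minimal position. Take a regular neighbourhood of $a\cup a'$, and add every disc or peripheral annulus cut off by a component of its frontier. Call the result $Y$, and define $Z$ in the same way from $b\cup b'$. The added pieces contain no essential arc, so $Y$ and $Z$ are disjoint.

An arc in the frontier of $Y$ or $Z$ is essential and misses all four arcs. So suppose that both frontiers consist of curves. Then each of $Y,Z$ contains a component of $\partial S$, and $p\ge2$.

If $Y$ is a pair of pants then, as it contains crossing arcs, two of its boundary components lie in $\partial S$. The arc of $Y$ joining them misses all four arcs. The same applies to $Z$. Otherwise $\chi(Y),\chi(Z)\le-2$, since each has at least two boundary components and neither is an annulus. Then $2g+p\ge6$, so $K$ is in (W). ∎

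### 5.2. Disc complexes

*Proof of Proposition 5.1 for $\mathcal D_n$.* Let $Y,Z\subset\partial H$ be the disjoint subsurfaces filled by $a\cup a'$ and by $b\cup b'$. A meridian in $\partial Y\cup\partial Z$ is a cone point, so suppose that there is none.

Choose a maximal system $\Delta_Y$ of disjoint meridians in $Y$ such that every component of $Y\setminus\Delta_Y$ meets $\partial Y$. Cut $H$ along the corresponding discs, and let $Y'$ be the compressed surface. We claim that $Y'$ is incompressible in the cut manifold. Indeed, a compressing curve that cannot be added to $\Delta_Y$ cuts off a subsurface of positive genus missing $\partial Y$. This subsurface and the compressing disc bound a handlebody, and a nonseparating meridian of that handlebody can be added instead. In particular $\Delta_Y\ne\emptyset$.

Suppose that $\Delta_Y=\{m\}$. Then $m$ misses every meridian in $Y$, so it is a cone point. This is a known property of compression bodies with one 1-handle, see [BV], and we recall the argument. A meridian $x\subset Y$ crossing $m$ contains a wave for $m$, based say on the side $m^+$. The two children bound discs in $Y'$, and these discs are nested because $Y'$ has no sphere component. The inner child is essential in $\partial H$, so it is parallel to the other side $m^-$. Thus the wave and an arc of $m^+$ cut off an annulus around $m^-$. Every arc of $x\setminus m$ that starts on $m^-$ must then end on $m^+$. Counting the wave, $m^+$ has more endpoints of such arcs than $m^-$, which is absurd.

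So we may assume that $|\Delta_Y|\ge2$, and likewise that $|\Delta_Z|\ge2$. Cut $H$ along both systems. Every resulting handlebody contains a component of $\partial Y\cup\partial Z$, so none is a ball. Hence

$$0\ge\chi(H)+|\Delta_Y|+|\Delta_Z|\ge5-n,$$

and $K$ is in (W). ∎

### 5.3. Free splitting complexes

*Proof of Proposition 5.1 for $\mathcal{FS}_n$.* Here $n\le4$. Put $L=\{b,b'\}^\perp$ and $L'=L^\perp$. Then $L=(L')^\perp$, and $a,a'\in L$ and $b,b'\in L'$. Any vertex of $L\cap L'$ is a cone point, so suppose that $L\cap L'=\emptyset$.

By Lemma 4.4(2), surgery of one vertex of $L$ along another gives children in $L$. Choose maximal simplices $X\subset L$ and $Y\subset L'$. Let $T$ be the tree of $X\cup Y$, with $X$ red and $Y$ blue. We make three claims, each of which also holds with the colours and the sets $L,L'$ exchanged.

Let $E$ be a half-space of a vertex $e\in L$. Say that a blue edge *lies in $E$* if one of its half-spaces is contained in $E$. Every blue edge lies in exactly one of $E,E^c$.

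*Claim 1. Two blue edges with a common vertex lie on the same side of $E$.*

Take a counterexample minimising $\sum_{x\in X}i(e,x)$. If the sum is zero then $e\in X$ by maximality. In that case $E$ comes from a red edge of $T$, which cannot separate the two blue edges.

Otherwise choose a red half-space $C$ crossed by $e$, and a minimal half-space $A$ of $e$ crossing $C$. After translating we may assume that $A\in\{E,E^c\}$. One of the blue edges has a half-space in $A^c$. The other has a half-space in $A$, and this does not cross $C$, so it lies in $A\cap C$ or $A\cap C^c$. Therefore one child of $e$ is again a counterexample. By Lemma 4.4(3) this contradicts minimality.

*Claim 2. Every mixed vertex has nontrivial stabiliser.*

Otherwise some mixed vertex $v$ has finite valence. Let $U$ be the union of the red half-spaces pointing away from $v$ along its edges. Then $U^c$ is the corresponding union of blue half-spaces. The set $U$ comes from an edge of $T$ or of a blow-up of $T$, so it is a half-space of a vertex $s$.

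Let $E$ be a half-space of a vertex of $L$. By Claim 1 we may assume that all blue edges at $v$ lie in $E$. If all their outward half-spaces are contained in $E$ then $U^c\subset E$. Otherwise an inward one is, and $U\subset E$. Hence $s\in L^\perp=L'$. By symmetry $s\in L$, a contradiction.

*Claim 3. The tree $T$ has a purely red vertex of valence three.*

A vertex of $X$ is not in $L^\perp$, so it crosses a half-space $E$ of some vertex of $L$. Perform surgery at a minimal red half-space crossing $E$. Both children lie in $L\cap X^\perp$, and hence in $X$. The remark after Lemma 4.4 gives the required vertex.

Now pass to the quotient graph of groups, with vertex groups $G_v$. We have

$$n-1=\sum_v\Big(\tfrac12\operatorname{val}(v)-1+\operatorname{rank}G_v\Big),$$

and every term is at least $\frac12$. Let $r$ be the sum of the terms at purely red vertices, plus half the number of red half-edges at mixed vertices. Define $r'$ likewise for blue. These numbers are integers, since both halves of each edge are counted. Claim 2 gives $r+r'\le n-1\le3$. Claim 3 and the existence of a mixed vertex give $r,r'\ge1$. So we may assume that $r=1$.

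There is then exactly one red half-edge at a mixed vertex, and exactly one purely red vertex, which is trivalent with trivial group. So the red subgraph is a loop attached to the blue subgraph by one edge. The loop represents an HNN splitting $x\in X$. Its vertex group $V$ has rank $n-1$ and stabilises a blue component of $T$.

Let $e\in L$. By Claim 1, in the tree of $Y\cup\{e\}$ no edge of $e$ separates two edges of this blue component. So they all collapse to one vertex of the tree of $e$, and $V$ is elliptic in $e$. By (F) we have $x\perp e$. Thus $x\in L\cap L^\perp=L\cap L'$, a contradiction. ∎
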